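\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\TT}{\mathbb T^d}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\title[Global weak solutions for viscous bubbly liquids]{Global Weak Solutions for Viscous Bubbly Liquids with Rayleigh--Plesset Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the viscous Iordanskii--Kogarko--van Wijngaarden system has global weak solutions for large data on the two- and three-dimensional torus. This system couples the Navier--Stokes equations of a liquid--gas mixture to the Rayleigh--Plesset equation for the bubbles carried by the flow. All convective terms are kept, and the gas fraction need not be small. The gas may be isothermal or adiabatic. Surface tension is allowed, so the equilibrium pressure need not be monotone. The proof rests on a logarithmically weighted estimate, which shows that almost no bubble collapses, and on a compactness argument along particle paths.
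\end{abstract}

\maketitle

\noindent{\bf AMS Classification numbers:} 76T10, 76N10, 35Q35, 35D30

\section{Introduction and main result}

A liquid that carries many small gas bubbles is a compressible medium, even when the liquid itself is incompressible. Its pressure is not a function of its density. A bubble can only change volume by accelerating the liquid around it, so the pressure depends on the first two material derivatives of the density. The classical model for this effect is due to Iordanskii \cite{Io}, Kogarko \cite{Ko} and van Wijngaarden \cite{vW}. It is a basic tool in the study of cavitation and of waves in bubbly media.

To our knowledge, the existence of global solutions for large data in several space dimensions has remained open for this model. Three features place it outside the theory of compressible viscous fluids of \cite{Li,FNP}. The pressure contains a time derivative of the divergence of the velocity. The equation of the bubbles is singular at radius zero, and the energy does not prevent a bubble from reaching that radius. Finally, surface tension makes the equilibrium pressure non-monotone.

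We work on $\TT=\mathbb R^d/\mathbb Z^d$ with $d\in\{2,3\}$ and take the density of the pure liquid equal to $1$. The unknowns are the density $\rho$, velocity $u$ and pressure $p$ of the mixture, the bubble radius $R>0$, and a function $n\ge0$, which is $4\pi/3$ times the number of bubbles per unit volume. With $D_t=\partial_t+u\cdot\nabla$, the system is
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tn+\dv(nu)=0,\qquad \rho+nR^3=1,\label{mass}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\mathcal Lu:=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\label{mom}\\
&R\,D_t^2R+\frac32(D_tR)^2+\eta\,\frac{D_tR}{R}=P(R)-p .\label{RP}
\end{align}
The last line is the Rayleigh--Plesset equation. It is only relevant where $n>0$. If we set $V=D_tR$, then \eqref{mass} gives
\begin{equation}\label{kin}
\partial_t(nR)+\dv(nRu)=nV,\qquad \dv u=3nR^2V .
\end{equation}
Multiplying \eqref{RP} by $nR$ puts it in the conservative form
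\begin{equation}\label{RPc}
\partial_t(nR^2V)+\dv(nR^2Vu)+nR\,p=n\Bigl(\frac12RV^2+RP(R)-\eta V\Bigr).
\end{equation}

\smallskip
\noindent{\bf Assumptions on the viscosities.} They are constants with
\begin{equation}\label{Hvisc}
\mu>0,\qquad \nu:=2\mu+\lambda>0,\qquad \eta\ge0 .
\end{equation}

\noindent{\bf Assumptions on the bubble pressure.} We suppose that
\begin{equation}\label{HP}
P\in C^1(0,\infty),\qquad \liminf_{R\to0}R^3P(R)>0,\qquad \sup_{R\ge1}|P(R)|<\infty .
\end{equation}

\begin{remark}
These assumptions cover the usual law
\[
P(R)=p_v+p_gR^{-3\kappa}-2\sigma/R
\]
for every vapour pressure $p_v$, every $p_g>0$, every surface tension $\sigma\ge0$ and every polytropic exponent $\kappa\ge1$. This law is not monotone when $\sigma>0$.
\end{remark}

Subtracting the same constant from $P$ and $p$ does not change the system, so we assume that $P\le-1$ on $[1,\infty)$. We can then fix a function $W$ with
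\[
W'(R)=-3R^2P(R),\qquad W(R)\ge R^3,\qquad W(R)\to\infty\ \text{ as } R\to0 .
\]
Let $\HH$ be the Leray projector, which acts as the identity on constants. The energy and the dissipation are
\[
\mathcal E=\int_{\TT}\Bigl(\frac12\rho|u|^2+\frac32nR^3V^2+nW(R)\Bigr)dx,\qquad
\mathcal D=\int_{\TT}\bigl(\mu|\nabla\HH u|^2+\nu|\dv u|^2+3\eta\, nRV^2\bigr)dx .
\]

\noindent{\bf Assumptions on the initial data.} The functions $\rho_0,n_0,R_0,V_0,u_0$ are measurable. For some constant $\bar N$ they satisfy
\begin{equation}\label{Hdata}
\begin{gathered}
\rho_0>0,\qquad R_0>0,\qquad 0\le n_0\le\bar N\rho_0,\qquad n_0\not\equiv0,\qquad \rho_0+n_0R_0^3=1,\\
u_0\in L^2(\TT),\qquad \dv u_0=3n_0R_0^2V_0,\qquad \mathcal E_0+\int_{\TT}n_0R_0^5\,dx<\infty ,
\end{gathered}
\end{equation}
where $\mathcal E_0$ is their energy. The function $n_0$ may vanish on part of the torus, so a bubble cloud surrounded by pure liquid is admissible.

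\begin{definition}\label{def}
We call $(\rho,n,R,V,u,p)$ a global weak solution if the following holds for every $T>0$.
\begin{enumerate}
\item Almost everywhere, $\rho>0$, $R>0$, $0\le n\le\bar N\rho$ and $\rho+nR^3=1$.
\item We have $u\in L^2(0,T;H^1)$ and
\[
\mathcal E+\int_{\TT}nR^5\,dx\in L^\infty(0,T),\qquad n\bigl(RV^2+R|P(R)|+R^{-2}\bigr)\in L^1((0,T)\times\TT).
\]
\item The pressure has the form $p=\partial_t\xi+Q$, with $\xi\in L^\infty(0,T;H^1)$ and $Q\in L^1((0,T)\times\TT)$.
\item Equations \eqref{mass}, \eqref{mom}, \eqref{kin} and \eqref{RPc} hold in the sense of distributions, with
\begin{equation}\label{product}
nR\,p:=\partial_t(nR\xi)+\dv(nR\xi u)-nV\xi+nR\,(Q-u\cdot\nabla\xi).
\end{equation}
\item As $t\to0$ outside a null set, $\rho$, $n$, $nR$, $\rho u$ and $nR^2V$ converge in $\mathcal D'(\TT)$ to the values given by the data.
\end{enumerate}
\end{definition}

\begin{remark}
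By \eqref{kin}, formula \eqref{product} is the ordinary product when $\xi$ is smooth. Condition (1) gives
\begin{equation}\label{nRs}
nR^s\le1+\bar N\qquad\text{for } 0\le s\le3 .
\end{equation}
Also $nV\in L^{4/3}$, because $|V|^{4/3}\le RV^2+R^{-2}$. Hence \eqref{product} is the limit in distributions of $nR\,(p*\omega_\eps)$ for any space-time mollifier $\omega_\eps$. In particular it does not depend on the choice of $\xi$ and $Q$.
\end{remark}

For a flow $X(t,a)$, we write $\widehat F(t,a)=F(t,X(t,a))$. The push-forward $X_\#f$ is defined by $\int (X_\#f)\,\phi\,dx=\int f\,\widehat\phi\,da$. A dot denotes a time derivative at fixed label $a$.

\begin{theorem}\label{main}
Assume \eqref{Hvisc}, \eqref{HP} and \eqref{Hdata}. Then \eqref{mass}--\eqref{RP} has a global weak solution, and it satisfies
\begin{equation}\label{enineq}
\mathcal E(t)+\int_0^t\mathcal D\,ds\le\mathcal E_0\qquad\text{for a.e. } t>0 .
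\end{equation}
Moreover $u$ has a flow $X$, defined for almost every label, with $\rho=X_\#\rho_0$ and $n=X_\#n_0$. For almost every $a$ with $n_0(a)>0$ and every $T$, the radius $r=\widehat R(\cdot,a)$ belongs to $H^1(0,T)$, and
\[
\min_{[0,T]}r>0,\qquad \dot r=\widehat V .
\]
The function $r\dot r+\widehat\xi$ has an absolutely continuous representative, and the Rayleigh--Plesset equation holds along the path in the form
\begin{equation}\label{RPpath}
\frac d{dt}\bigl(r\dot r+\widehat\xi\,\bigr)+\frac12\dot r^2+\eta\frac{\dot r}r=P(r)-\widehat Q+\widehat{u\cdot\nabla\xi}.
\end{equation}
\end{theorem}

We do not claim that the solution is unique, nor that the pressure is a function.

The proof has three main ingredients. The first is an estimate on small radii. It comes from multiplying \eqref{RP} by a weight slightly different from $\sqrt R$, and it is strong enough to exclude collapse along almost every path, even for an isothermal gas. The second is an identity showing that the inertia of the bubbles rules out fast oscillations in time of the velocity. It replaces the usual bound on $\partial_t(\rho u)$, which is not available. The third is the stability of ordinary differential equations along particle paths, which replaces any monotonicity of $P$.

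\section{Previous results concerning bubbly liquids}

The variational structure of the inviscid system is studied in \cite{GT}, and a viscous model of this type is considered in \cite{TC}. The existence results that we know concern three neighbouring problems.

\medskip
\noindent 1) {\it The Rayleigh--Plesset equation coupled to a reduced flow model.} In the dilute regime of \cite{CMPT}, the mixture equations are replaced by linear acoustics and the bubbles are not transported. Nikoli\'c and Rauscher \cite{NR} couple the Rayleigh--Plesset equation to Westervelt's wave equation and prove existence locally in time. Jaramillo, Bayada, Ciuperca and Jai \cite{JBCJ} analyse its coupling to the Reynolds lubrication equation. These are the results closest to Theorem~\ref{main}. Neither involves the Navier--Stokes equations of the mixture.

\medskip
\noindent 2) {\it Individual bubbles.} Weak solutions for spherical bubbles in a viscous fluid are constructed in \cite{BG,LH}. A one-dimensional averaged model is derived from a microscopic one in \cite{HMS}.

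\medskip
\noindent 3) {\it Mixtures without bubble inertia.} When the pressure is a function of the partial densities, global weak solutions are obtained in \cite{EK,VWY,BMZ,NP}. A singular pressure together with a singular bulk viscosity is treated in \cite{BNP}. These models do not contain the first two terms of \eqref{RP}.

\medskip
Our proof borrows several ideas from the theory of compressible fluids. The effective viscous flux and the compactness of the associated commutator come from Lions \cite{Li}. Following $\Delta^{-1}\dv(\rho u)$ along particle paths goes back to \cite{VK,De}. Bresch and Jabin \cite{BJ} showed that monotonicity of the pressure can be replaced by a propagation of compactness inspired by the flow estimates of Crippa and De Lellis \cite{CD}. We use these flow estimates directly. For Lagrangian arguments in compressible Stokes systems, see also \cite{BMZ,Sz}.

\section{The direct estimates}

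\subsection{Formal identities}
Consider a smooth solution and set $N=n_0/\rho_0$ and $r=\widehat R$. Then \eqref{mass} gives $\widehat\rho=(1+Nr^3)^{-1}$ and $\widehat n=N\widehat\rho$. Therefore
\begin{equation}\label{beta}
\eta\frac{\dot r}r+\nu\,\widehat{\dv u}=\beta\dot r,\qquad \beta=\beta(r,a):=\frac\eta r+\frac{3\nu Nr^2}{1+Nr^3}\le\frac{\eta+3\nu}r .
\end{equation}
Multiplying \eqref{RP} by $3r^2\dot r$ gives the energy balance of one bubble,
\begin{equation}\label{one}
\dot e=-3\eta\, r\dot r^2-3r^2\dot r\,\widehat p,\qquad e:=\frac32r^3\dot r^2+W(r).
\end{equation}
After integration against $n_0$, the last term becomes $-\int p\dv u$. It cancels the work of the pressure in \eqref{mom}, and we obtain $\mathcal E'+\mathcal D=0$.

The energy does not control $p$. To go further, we apply $\Delta^{-1}\dv$ to \eqref{mom}. With $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ and summation over repeated indices, this gives
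\[
p=\nu\dv u+D_t\xi+K,\qquad K=u_j\mathcal R_{ij}(\rho u_i)-\mathcal R_{ij}(\rho u_iu_j).
\]
Here $\xi$ equals $-\Delta^{-1}\dv(\rho u)$ plus a function of time. In the variables $r$ and $z=r\dot r+\widehat\xi$, equation \eqref{RP} becomes
\begin{equation}\label{ode}
r\dot r=z-\widehat\xi,\qquad \dot z=-\frac12\dot r^2-\beta\dot r+P(r)-\widehat K .
\end{equation}
No derivative of $\xi$ is left in this system.

\subsection{The estimate on small radii}
The next lemma concerns only the differential system \eqref{ode}. Set
\[
\Lambda=\frac{\sqrt r\,\dot r^2}{1+\log^2r}+\sqrt r\,|P(r)|+r^{-5/2}.
\]

\begin{lemma}\label{key}
Let $r>0$ and $z$ be absolutely continuous functions solving \eqref{ode}, with $0\le\beta\le(\eta+3\nu)/r$. For every $g\in C^1(0,\infty)$,
\begin{equation}\label{gid}
\frac d{dt}\bigl(g(r)z\bigr)=\Bigl(rg'-\frac g2\Bigr)\dot r^2+gP+\bigl(g'\widehat\xi-g\beta\bigr)\dot r-g\widehat K .
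\end{equation}
For $g(r)=\sqrt r\,(2+\arctan\log r)$, there are constants $c,C>0$ depending only on $P,\eta,\nu$ such that
\begin{equation}\label{gest}
c\,\Lambda\le\frac d{dt}\bigl(g(r)z\bigr)+C\bigl(1+\sqrt r+\widehat\xi^{\,6}+\sqrt r\,|\widehat K|\bigr).
\end{equation}
Moreover,
\begin{gather}
\Bigl|\frac d{dt}\operatorname{arsinh}(\log r)\Bigr|\le\Lambda,\label{loglog}\\
r\dot r^2+r|P(r)|+r^{-2}+|\dot r|^{4/3}\le C\bigl(\Lambda+1+r+r^3\dot r^2\bigr).\label{cons}
\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{gid} follows from the product rule and $z=r\dot r+\widehat\xi$. Let $L=1+\log^2r$. The chosen weight satisfies
\[
\tfrac25\sqrt r\le g\le4\sqrt r,\qquad 0<g'\le\frac3{\sqrt r},\qquad rg'-\frac g2=\frac{\sqrt r}L .
\]
By \eqref{HP},
\[
gP\ge c\,\bigl(\sqrt r\,|P|+r^{-5/2}\bigr)-C(1+\sqrt r).
\]
Next, $Lr^{-3/2}\le C(1+r^{-5/3})$. Using Young's inequality twice, we get for any $\eps>0$
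\begin{align*}
\bigl|(g'\widehat\xi-g\beta)\dot r\bigr|\le C(1+|\widehat\xi|)\frac{|\dot r|}{\sqrt r}
&\le\frac{\sqrt r\,\dot r^2}{2L}+C(1+\widehat\xi^{\,2})(1+r^{-5/3})\\
&\le\frac{\sqrt r\,\dot r^2}{2L}+\eps r^{-5/2}+C_\eps(1+\widehat\xi^{\,6}).
\end{align*}
This proves \eqref{gest}. The left side of \eqref{loglog} equals $|\dot r|/(r\sqrt L)$, which is the geometric mean of the first and last terms of $\Lambda$. For \eqref{cons}, treat the cases $r\le1$ and $r\ge1$ separately and use $|\dot r|^{4/3}\le r\dot r^2+r^{-2}$.
\end{proof}

\begin{remark}
A pure power $g=r^m$ gives a positive coefficient of $\dot r^2$ only if $m>1/2$. The resulting bound excludes collapse only if $3\kappa\ge2m+2$, hence only if $\kappa>1$. The logarithmic correction is what allows $\kappa=1$.
\end{remark}

\section{The strategy of the proof}

The approximate system must preserve the constraint $\rho+nR^3=1$, the energy balance and the form \eqref{ode} of the bubble equation. We therefore regularize only the inertia of the mixture.

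\smallskip
\noindent In the {\bf First Step} we solve the approximate system for a short time. For a given velocity, the other unknowns solve ordinary differential equations. They define a new velocity, and Schauder's theorem gives a fixed point.

\smallskip
\noindent In the {\bf Second Step} we derive bounds independent of the regularization, including the one given by Lemma~\ref{key}. They also show that the approximate solutions are global.

\smallskip
\noindent In the {\bf Third Step} we pass to the limit. We first prove the strong convergence of $u$, $\xi$ and $K$, without any strong convergence of the density. The flows converge next, and the radii converge last, one path at a time.

\section{First step: Approximate solutions by a fixed point}

\subsection{The approximate system}
Fix an even function $\chi\in C_c^\infty(\mathbb R^d)$ supported in the unit ball, with $0\le\chi\le1$ and $\chi(0)=1$. For an integer $k\ge1$, let $J=J_k$ be the Fourier multiplier with symbol $\chi(\ell/k)$, $\ell\in\mathbb Z^d$. Let $S_k$ be the space of real vector-valued trigonometric polynomials with frequencies $|\ell|\le k$, and let $\mathbb S_k$ be the orthogonal projection onto it. Then $J\mathbb S_k=J$. Define on $S_k$ the linear map
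\[
B=k^4(-\mu\Delta+k^4J^2)^{-1}J\,\HH .
\]

We call $(\rho_0,n_0,R_0,V_0,U_0)$ {\it bounded data} if the first line of \eqref{Hdata} holds and
\[
R_0,\ 1/R_0,\ V_0\in L^\infty,\qquad \int n_0R_0^2V_0\,da=0,\qquad U_0\in S_k .
\]
The unknowns are the velocity $u$, an auxiliary velocity $U(t)\in S_k$, and the radius $r(t,a)$. Let $X$ be the flow of $u$, and set $\rho=X_\#\rho_0$, $n=X_\#n_0$ and $N=n_0/\rho_0$. We use the convention $\dv(\rho u\otimes U)=\partial_j(\rho u_jU)$. The system is
\begin{align}
&\mathbb S_k\bigl[\partial_t(\rho U)+\dv(\rho u\otimes U)\bigr]=k^4(Ju-U),\label{A1}\\
&r\ddot r+\tfrac32\dot r^2+\beta\dot r=P(r)-\widehat q,\label{A2}\\
&u=BU+\nabla\Delta^{-1}f,\qquad f=X_\#(3n_0r^2\dot r),\label{A3}
\end{align}
with $(U,r,\dot r)=(U_0,R_0,V_0)$ at $t=0$ and $\beta$ as in \eqref{beta}. Here $q=q'+\bar q(t)$, where the prime denotes the part with mean zero:
\begin{equation}\label{A4}
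q'=k^4\Delta^{-1}\dv J(U-Ju),\qquad
\bar q=\frac{\int n_0r\bigl(\frac12\dot r^2-\beta\dot r+P(r)-\widehat{q'}\bigr)da}{\int n_0r\,da}.
\end{equation}
This choice of $\bar q$ makes $\int n_0r^2\dot r\,da$ constant in time, so $f$ has mean zero.

We use the following classical facts; see \cite[Chapter 8]{MB} and \cite{DL}. Suppose that $u$ is continuous and that $u$, $\dv u$ and $\curl u$ are bounded. Then $u$ is log-Lipschitz in $x$. Its flow is unique and consists of homeomorphisms. Under uniform bounds, the flow depends continuously on $u$ in the uniform norm. Finally, for bounded $h$,
\begin{equation}\label{liouville}
\widehat{X_\#h}=h/j\quad\text{a.e.},\qquad j=\exp\int_0^t\widehat{\dv u}\,ds .
\end{equation}

\subsection{Local existence}

\begin{proposition}\label{local}
Consider bounded data, and let $M\ge1$ be an upper bound for $|U_0|$, $R_0$, $1/R_0$, $|V_0|$ and $1/\int n_0$. Then \eqref{A1}--\eqref{A4} has a solution on an interval $[0,\tau]$, where $\tau$ depends on the data only through $M$ and $\bar N$. The velocity is continuous with bounded divergence and curl, $U\in C^1([0,\tau];S_k)$, and $r\in C^2([0,\tau];L^\infty)$ is bounded away from zero.
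\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of $u\in C([0,\tau]\times\TT)$ with
\[
\|u\|_\infty+\|\dv u\|_\infty+\|\curl u\|_\infty\le A .
\]
It is convex and closed for the uniform norm.

\smallskip\noindent{\it Definition of the map.} Given $u\in\mathcal K$, define $X$ and $\rho$ as above. By \eqref{liouville}, $\rho\ge e^{-At}(1+\bar NM^3)^{-1}$. Equation \eqref{A1} reads
\[
\int\rho\,(\partial_tU+u\cdot\nabla U)\cdot\phi\,dx=k^4\int(Ju-U)\cdot\phi\,dx\qquad\text{for all }\phi\in S_k .
\]
This is a linear differential equation in $S_k$ with continuous coefficients and a positive definite mass matrix. It determines $U$, and hence $q'$.

Equations \eqref{A2} and \eqref{A4} now form a differential equation for $(r,\dot r)$ in $L^\infty\times L^\infty$. Its right side is continuous in time, and it is Lipschitz on the set where $(2M)^{-1}\le r\le2M$ and $|\dot r|\le2M$. If $\tau$ is small in terms of $A$, $M$, $\bar N$ and $k$, the solution stays in this set, $|U|\le2M$, and $e^{A\tau}\le2$. Let $\mathcal T(u)=BU+\nabla\Delta^{-1}f$, with $f$ as in \eqref{A3}.

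\smallskip\noindent{\it Invariance.} We have $|f|\le48\bar NM^3$. So $\mathcal T(u)$, its divergence and its curl are bounded in terms of $M$, $\bar N$ and $k$ only. We take $A$ equal to this bound and then fix $\tau$.

\smallskip\noindent{\it Compactness.} The function $\partial_tf+\dv(fu)=X_\#\bigl(3n_0\,\partial_t(r^2\dot r)\bigr)$ is bounded. Hence the functions $\mathcal T(u)$ are uniformly Lipschitz in time with values in $L^2$. They are also uniformly log-Lipschitz in $x$, so they are equicontinuous.

\smallskip\noindent{\it Continuity.} If $u_m\to u$ in $\mathcal K$, the flows converge uniformly. The coefficients of the equation for $U$ are integrals against $\rho_0$ of continuous functions of $X$ and $\widehat u$, so they converge too. Therefore $U$, $\widehat{q'}$, $r$ and $\dot r$ converge uniformly, and $f$ converges weakly. By compactness, $\mathcal T(u_m)\to\mathcal T(u)$ uniformly.

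Schauder's theorem gives a fixed point of $\mathcal T$ in $\mathcal K$.
\end{proof}

\subsection{The equations satisfied by the fixed point}
For a solution we have $\dv u=f$, so \eqref{liouville} gives $\partial_tj=3n_0r^2\dot r$. Hence $j=\rho_0+n_0r^3$. Define $R$ and $V$ by $\widehat R=r$ and $\widehat V=\dot r$. Then
\[
\widehat\rho=(1+Nr^3)^{-1},\qquad \widehat n=N\widehat\rho .
\]
It follows that \eqref{mass}, \eqref{kin}, \eqref{nRs} and \eqref{beta} hold exactly. In particular $\rho\le1$, and at each time the solution again defines bounded data.

Set $p=\nu\dv u+q$. Then \eqref{A2} is exactly \eqref{RP}. The definitions of $B$ and $q'$ give, respectively, the solenoidal part and the gradient part of
\begin{equation}\label{stokes}
\nabla p-\mathcal Lu=k^4J(U-Ju).
\end{equation}
Applying $J$ to \eqref{A1} and adding, we find
\begin{equation}\label{amom}
J\bigl[\partial_t(\rho U)+\dv(\rho u\otimes U)\bigr]+\nabla p=\mathcal Lu .
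\end{equation}

Define
\[
\xi=\xi'+\bar\xi,\qquad \xi'=-J\Delta^{-1}\dv(\rho U),\qquad \bar\xi(t)=\int_0^t\bar q\,ds,
\]
and
\[
\mathcal C_k(v,F)=v_jJ\mathcal R_{ij}F_i-J\mathcal R_{ij}(v_jF_i).
\]
Applying $\Delta^{-1}\dv$ to \eqref{amom} gives
\begin{equation}\label{split}
q=\partial_t\xi-J\mathcal R_{ij}(\rho u_jU_i)=D_t\xi+K,\qquad K=\mathcal C_k(u,\rho U).
\end{equation}
The function $\xi$ is $C^1$ in $(t,x)$. So $r$ and $z=r\dot r+\widehat\xi$ solve \eqref{ode}. By Plancherel's theorem,
\begin{equation}\label{Cbound}
\|\mathcal C_k(v,F)\|_{L^1}\le C\|v\|_{L^4}\|F\|_{L^4}\qquad\text{uniformly in }k .
\end{equation}

\section{Second step: Uniform bounds and global existence}

Let $\mathcal E_k$ be the energy with $\rho|U|^2$ in place of $\rho|u|^2$, and set $\alpha=\int n_0R_0^3$. In this section, $c$ and $C$ depend on $T$, on $\bar N$, on upper bounds for $\mathcal E_k(0)$ and $\int n_0R_0^5$, and on positive lower bounds for $\alpha$ and $\int\rho_0$. They do not depend on $k$.

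\begin{proposition}\label{uniform}
Every solution of \eqref{A1}--\eqref{A4} on a subinterval $[0,T']$ of $[0,T]$ satisfies
\begin{gather}
\mathcal E_k(t)+\int_0^t\bigl(\mathcal D+k^4\|U-Ju\|_{L^2}^2\bigr)ds=\mathcal E_k(0),\label{B1}\\
\|u\|_{L^2_tH^1_x}+\|U\|_{L^2_tH^1_x}+\|\xi\|_{L^\infty_tH^1_x}+\|K\|_{L^1_{t,x}}\le C,\label{B2}\\
\int n_0r^5\,da\le C,\qquad \int n_0r\,da\ge c,\label{B3}\\
\int_0^{T'}\!\!\int n_0\bigl(\Lambda+r\dot r^2+r|P(r)|+r^{-2}+|\dot r|^{4/3}\bigr)\,da\,dt\le C .\label{B4}
\end{gather}
For all bounded data, the approximate system has a solution on $[0,\infty)$.
\end{proposition}

\begin{proof}
{\it Energy.} Test \eqref{A1} with $U$ and \eqref{stokes} with $u$. Then add \eqref{one} integrated against $n_0$. This gives \eqref{B1}.

Since $\|\nabla(U-Ju)\|_{L^2}\le Ck\|U-Ju\|_{L^2}$, both $\nabla u$ and $\nabla U$ are bounded in $L^2_{t,x}$. The mass $\int\rho$ is constant and $\rho\le1$, so
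\[
\|U\|_{L^2}\le C\bigl(\|\nabla U\|_{L^2}+\|\sqrt\rho\,U\|_{L^2}\bigr).
\]
The functions $u$ and $Ju$ have the same mean. This proves the bounds on $u$ and $U$, and \eqref{Cbound} gives the bound on $K$. Also $\|\xi'\|_{H^1}\le C\|\rho U\|_{L^2}\le C$. Finally,
\[
\frac d{dt}\int n_0r^5\le5\Bigl(\int n_0r^5\Bigr)^{1/2}\Bigl(\int n_0r^3\dot r^2\Bigr)^{1/2},
\]
which gives the first bound in \eqref{B3}.

\smallskip\noindent{\it The mean of $\xi$.} Choose $\delta>0$ with $8\delta^3\bar N\le\alpha/2$. Let $g_0$ be smooth and nondecreasing, equal to $0$ on $(0,\delta]$ and to $1$ on $[2\delta,\infty)$. Put $\gamma(t)=\int n_0g_0(r)\,da$. We have $\int n_0r^3=1-\int\rho=\alpha$ at all times. Therefore
\[
\frac\alpha2\le\int_{\{r\ge2\delta\}}n_0r^3\le\Bigl(\int n_0r^5\Bigr)^{3/5}\gamma^{2/5}.
\]
Thus $\gamma\ge c$, and the second bound in \eqref{B3} follows.

Let $Y=\int n_0g_0(r)z\,da$. On $\{r\ge\delta\}$, the energy controls $\int n_0r^2\dot r^2$ and $\int n_0\dot r^2$, and $P$ and $\beta$ are bounded. Recall also that $n\le\bar N$. Hence $|Y-\gamma\bar\xi|\le C$, and \eqref{gid} with $g=g_0$ gives
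\[
\Bigl|\frac{dY}{dt}\Bigr|\le C\bigl(1+|\bar\xi|+\|K\|_{L^1}\bigr)\le C\bigl(1+|Y|+\|K\|_{L^1}\bigr).
\]
By Gronwall's lemma $|\bar\xi|\le C$. This completes the proof of \eqref{B2}.

\smallskip\noindent{\it Small radii.} Integrate \eqref{gest} against $n_0\,da\,dt$. By \eqref{nRs} and the embedding $H^1\subset L^6$,
\begin{gather*}
\int n_0\bigl(\widehat\xi^{\,6}+\sqrt r\,|\widehat K|\bigr)\le C\bigl(1+\|K\|_{L^1}\bigr),\\
\int n_0\,g(r)|z|\le4\int n_0\bigl(r^{3/2}|\dot r|+\sqrt r\,|\widehat\xi|\bigr)\le C .
\end{gather*}
This bounds the integral of $n_0\Lambda$, and \eqref{cons} gives the rest of \eqref{B4}.

\smallskip\noindent{\it Global existence.} From here on, constants may depend on $k$ and on the bounded data. By \eqref{B1}, $q'$ is bounded in $L^2_tL^\infty_x$. By \eqref{A4}, \eqref{B3} and \eqref{B4}, $\bar q$ is bounded in $L^1_t$. Since $W\ge r^3$, equation \eqref{A2} gives, for almost every label,
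\[
\dot e=-3r^2\dot r\,(\beta\dot r+\widehat q\,)\le3e^{2/3}\|q\|_{L^\infty}.
\]
So $e$ is bounded, independently of $T'\le T$. Hence $r$, $1/r$ and $\dot r$ are bounded. Then $\rho$ is bounded below, and \eqref{B1} bounds $U$. Proposition~\ref{local} can therefore be applied repeatedly with a fixed time step, up to any time $T$.
\end{proof}

\section{Third step: Compactness and proof of the main result}

Take data satisfying \eqref{Hdata}. We approximate them by removing the bubbles of extreme size. Let $\Omega_k=\{1/k\le R_0\le k\}$ and
\[
n_0^k=n_0\mathbf 1_{\Omega_k},\qquad \rho_0^k=1-n_0^kR_0^3,\qquad U_0^k=\mathbb S_ku_0,\qquad V_0^k=\max(-k,\min(V_0,k))-c_k .
\]
Let $R_0^k=R_0$ on $\Omega_k$ and $R_0^k=1$ elsewhere. The constant $c_k$ is chosen so that $\int n_0^kR_0^2V_0^k=0$. It tends to $0$, because $3\int n_0R_0^2V_0=\int\dv u_0=0$.

For large $k$ these are bounded data, and $\mathcal E_k(0)\to\mathcal E_0$. We index the corresponding solutions by $k$. The bounds of Proposition~\ref{uniform} hold uniformly. We work on a fixed interval $(0,T)$ and extract subsequences without relabelling. A diagonal argument then covers all $T$.

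\subsection{Strong convergence of $u_k$, $\xi_k$ and $K_k$}
By \eqref{B1}, $U_k-J_ku_k\to0$ in $L^2_{t,x}$. Also $\|u_k-J_ku_k\|_{L^2}\le Ck^{-1}\|\nabla u_k\|_{L^2}$. We may thus assume that
\[
u_k,\,U_k\wto u\ \text{ in }L^2_tH^1_x,\qquad \xi_k\overset*\wto\xi\ \text{ in }L^\infty_tH^1_x .
\]
By the continuity equation, we may also assume that $\rho_k(t)\overset*\wto\rho(t)$ in $L^\infty$ for every $t$. Let $\mathcal C$ be defined like $\mathcal C_k$, with $J$ replaced by the identity.

\begin{proposition}\label{strong}
We have $u_k,U_k\to u$ in $L^2_tL^4_x$, $\xi_k\to\xi$ in $L^2_{t,x}$, and $K_k\to K:=\mathcal C(u,\rho u)$ in $L^1_{t,x}$. The part of $\xi$ with mean zero is $-\Delta^{-1}\dv(\rho u)$.
\end{proposition}

\begin{proof}
{\it Quantities that do not oscillate in time.} Set
\[
\Pi_k=J_k\HH(\rho_kU_k)=J_k(\rho_kU_k)+\nabla\xi_k,\qquad b_k=3n_kR_k,\qquad G_k=\dv u_k+b_k\xi_k .
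\]
The sequences $\rho_k$, $\Pi_k$, $b_k$ and $G_k$ are bounded in $L^2_{t,x}$, and $b_k$ is bounded in $L^\infty$. Their time derivatives are bounded in $L^1_tH^{-3}_x$. For the first three, this follows from \eqref{mass}, \eqref{kin}, \eqref{B4} and
\begin{equation}\label{Pi}
\partial_t\Pi_k=\mu\Delta\HH u_k-J_k\HH\dv(\rho_ku_k\otimes U_k).
\end{equation}
For the last one, note that $G_k=(X_k)_\#(3n_0^kr_kz_k)$. Identity \eqref{gid} with $g(r)=r$ reads
\begin{equation}\label{rz}
\frac d{dt}(rz)=\frac12r\dot r^2+rP(r)+(\widehat\xi-r\beta)\dot r-r\widehat K .
\end{equation}
We have $|\widehat\xi\,\dot r|\le\widehat\xi^{\,4}+|\dot r|^{4/3}$. So \eqref{nRs}, \eqref{B2} and \eqref{B4} show that $\partial_tG_k+\dv(G_ku_k)$ is bounded in $L^1_{t,x}$.

By the Aubin--Lions--Simon lemma \cite{Si}, the four sequences converge strongly in $L^2_tH^{-1}_x$, to limits $\rho$, $\Pi$, $b$ and $G$. Consequently $\rho_kU_k\wto\rho u$ and $b_k\xi_k\wto b\xi$ weakly in $L^2_{t,x}$, and $\dv u=G-b\xi$.

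\smallskip\noindent{\it The coercive identity.} We compute
\[
I_k=\iint J_k(\rho_kU_k)\cdot(u_k-u)\,dx\,dt
\]
in two ways. First, $J_k(u_k-u)=U_k-u+o(1)$ in $L^2_{t,x}$ and $\rho_k(U_k-u)\wto0$. So
\[
I_k=\iint\rho_k|U_k-u|^2+o(1).
\]
Second, $J_k(\rho_kU_k)=\Pi_k-\nabla\xi_k$, and therefore
\[
I_k=\iint\Pi_k\cdot(u_k-u)+\iint\xi_k(G_k-G)-\iint\xi_k(b_k\xi_k-b\xi).
\]
The first two integrals tend to zero, by the strong convergence in $L^2_tH^{-1}_x$. The third is $\iint b_k|\xi_k-\xi|^2+o(1)$. We conclude that
\begin{equation}\label{coercive}
\iint\bigl(\rho_k|U_k-u|^2+b_k|\xi_k-\xi|^2\bigr)\,dx\,dt\longrightarrow0 .
\end{equation}

\smallskip\noindent{\it The velocity.} Let $\eps\le1/2$. Where $\rho_k<\eps$, we have $\frac12\le n_kR_k^3\le\bar N\eps R_k^3$. So \eqref{B3} gives $|\{\rho_k(t)<\eps\}|\le C\eps^{2/3}$. Using the bound in $L^2_tL^6_x$, we get
\[
\iint|U_k-u|^2\le\frac1\eps\iint\rho_k|U_k-u|^2+C\eps^{4/9}.
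\]
Thus $U_k$ and $u_k$ converge to $u$ in $L^2_{t,x}$, and in $L^2_tL^4_x$ by interpolation.

\smallskip\noindent{\it The function $\xi$.} For almost every $t$, $\rho_ku\wto\rho u$ in $L^4$. The operator $\Delta^{-1}\dv$ is compact on $L^2$. By dominated convergence in time, $\xi_k'\to-\Delta^{-1}\dv(\rho u)$ in $L^2_{t,x}$. Since $\int b_k\,dx\ge c$ by \eqref{B3}, the convergence of the means $\bar\xi_k$ in $L^2(0,T)$ follows from \eqref{coercive}.

\smallskip\noindent{\it The commutator.} By \eqref{Cbound} and dominated convergence in time, it is enough to prove the following. If $v\in L^4$ and $F_k\wto F$ in $L^4$, then $\mathcal C_k(v,F_k)\to\mathcal C(v,F)$ in $L^1$.

By \eqref{Cbound} again, we may assume that $v$ is a single Fourier mode, with frequency $\ell$. Let $m_k$ be the symbol of $J_k\mathcal R_{ij}$. The commutator is then $v$ times the multiplier with symbol $m_k(\zeta)-m_k(\zeta+\ell)$. This symbol converges pointwise as $k\to\infty$. It is bounded by $C_\ell/(1+|\zeta|)$ uniformly in $k$, because $|\nabla m_k(\zeta)|\le C/|\zeta|$. This gives the convergence, even in $L^2$.
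\end{proof}

\subsection{Convergence of the flows}
We follow the method of Crippa and De Lellis \cite{CD}. Since $\rho_0\le\rho_0^k$ and $\rho_k\le1$,
\begin{equation}\label{compress}
\int|F(X_k(t,a))|\,\rho_0\,da\le\|F\|_{L^1}.
\end{equation}
Let $\mathcal M$ be the maximal operator, and let $|x-y|$ denote the distance on the torus. The function $u_k(t)$ is continuous and belongs to $H^1$. So for all $x$ and $y$,
\begin{equation}\label{max}
|u_k(x)-u_k(y)|\le C|x-y|\bigl(\mathcal M|\nabla u_k|(x)+\mathcal M|\nabla u_k|(y)\bigr).
\end{equation}

\begin{lemma}\label{flows}
There are a Borel set $Z$ of full measure and a Borel map $X$ with the following properties.
\begin{enumerate}
\item For $a\in Z$, $X_k(\cdot,a)\to X(\cdot,a)$ uniformly, and $X(\cdot,a)$ is an integral curve of $u$. Moreover $\rho=X_\#\rho_0$.
\item If $F_k\to F$ in $L^s_{t,x}$ with $1\le s<\infty$, then $F_k(t,X_k)\to F(t,X)$ in $L^s(\rho_0\,da\,dt)$.
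\item For every $t$, the map $X(t,\cdot)$ is injective on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate $\log(1+|X_k-X_l|/\delta)$ in time. Using \eqref{compress}, \eqref{max} and the boundedness of $\mathcal M$ on $L^2$, we obtain
\[
\int\sup_{t\le T}\log\Bigl(1+\frac{|X_k-X_l|}\delta\Bigr)\rho_0\,da\le C+\frac1\delta\|u_k-u_l\|_{L^1_{t,x}} .
\]
By Proposition~\ref{strong}, we may let $k,l\to\infty$ and then $\delta\to0$. This shows that $X_k$ is a Cauchy sequence in measure for the uniform norm in time. Since $\rho_0>0$, a subsequence converges for almost every $a$. The limit satisfies $\rho=X_\#\rho_0$, and hence \eqref{compress}.

Property (2) follows by approximating $F$ with continuous functions. Applied to $u_k$, it shows that $X(\cdot,a)$ is an integral curve of $u$ for almost every $a$.

For (3), let
\[
\Gamma_k(a)=C\int_0^T\mathcal M|\nabla u_k|(t,X_k(t,a))\,dt .
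\]
This sequence is bounded in $L^2(\rho_0\,da)$. By \eqref{max}, for $a\ne a'$,
\[
\log|a-a'|\le\log|X_k(t,a)-X_k(t,a')|+\Gamma_k(a)+\Gamma_k(a').
\]
By Mazur's lemma, suitable convex combinations of the tails of $(\Gamma_k)$ converge almost everywhere to a finite function $\Gamma$. We reduce $Z$ so that this convergence holds on $Z$. The same convex combinations of the inequality give, in the limit,
\[
|X(t,a)-X(t,a')|\ge|a-a'|\,e^{-\Gamma(a)-\Gamma(a')}\qquad\text{for } a,a'\in Z . \qedhere
\]
\end{proof}

\subsection{Convergence of the radii}
Let $\xi_0=-\Delta^{-1}\dv(\rho_0u_0)$. Then $\xi_k(0)\to\xi_0$ in $L^2$.

\begin{proposition}\label{radii}
For almost every $a$ with $n_0(a)>0$, the pair $(r_k,z_k)(\cdot,a)$ converges uniformly on $[0,T]$, and $\dot r_k(\cdot,a)$ converges in $L^2(0,T)$. The limit $(r,z)$ is an absolutely continuous solution of \eqref{ode}, with
\[
\min_{[0,T]}r>0,\qquad r(0)=R_0,\qquad z(0)=R_0V_0+\xi_0 .
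\]
\end{proposition}

\begin{proof}
We use Proposition~\ref{strong}, Lemma~\ref{flows}(2), and Fatou's lemma applied to \eqref{B4}. After one more extraction, almost every $a$ with $n_0(a)>0$ has the following properties. It lies in $\Omega_k$ for large $k$, the initial values $(r_k,z_k)(0,a)$ converge to the stated ones, and
\begin{gather*}
\xi_k(\cdot,X_k)\to\widehat\xi\ \text{ in }L^2(0,T),\qquad K_k(\cdot,X_k)\to\widehat K\ \text{ in }L^1(0,T),\\
\liminf_{k\to\infty}\int_0^T\Lambda_k\,dt<\infty .
\end{gather*}

Fix such a label. Write \eqref{ode} as $\dot y=\mathcal F(y,\widehat\xi,\widehat K)$ with $y=(r,z)$. For $y_1,y_2$ in a compact subset of $(0,\infty)\times\mathbb R$,
\begin{multline}\label{lip}
|\mathcal F(y_1,\theta_1,h_1)-\mathcal F(y_2,\theta_2,h_2)|\\
\le C(1+\theta_1^2)|y_1-y_2|+C(1+|\theta_1|+|\theta_2|)|\theta_1-\theta_2|+|h_1-h_2| .
\end{multline}

Choose a subsequence, depending on $a$, along which $\int_0^T\Lambda_k\,dt$ is bounded. By \eqref{loglog}, $r_k$ stays in a compact subset of $(0,\infty)$. The bound on $\Lambda_k$ then controls $\dot r_k$ in $L^2(0,T)$, and \eqref{ode} controls $\dot z_k$ in $L^1(0,T)$. So $y_k$ stays in a compact set. By \eqref{lip} and Gronwall's lemma, this subsequence converges uniformly. Its limit $y$ solves the limit system on the whole interval $[0,T]$.

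We now return to the full sequence and apply \eqref{lip} in a compact neighbourhood of the range of $y$. As long as $y_k$ stays in this neighbourhood, Gronwall's lemma bounds $|y_k-y|$ by a quantity that tends to zero. For large $k$, the solution $y_k$ therefore never leaves it, and $y_k\to y$ uniformly. The convergence of $\dot r_k$ follows from the first equation in \eqref{ode}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\noindent{\it Eulerian unknowns.} Remove from $Z$ the null set excluded in Proposition~\ref{radii}. The Borel map $(t,a)\mapsto(t,X(t,a))$ is injective on $[0,T]\times Z$, so it has a Borel inverse on its image. We can therefore define $R$ and $V$ by
\[
R(t,X(t,a))=r(t,a),\qquad V(t,X(t,a))=\dot r(t,a)\qquad\text{for } a\in Z \text{ with } n_0(a)>0 .
\]
Elsewhere we set $R=1$ and $V=0$. Let $n=X_\#n_0$. By injectivity, $\widehat n=N\widehat\rho$, so $n\le\bar N\rho$.

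After a last extraction, $\dot r_k\to\dot r$ almost everywhere on $(0,T)\times\{n_0>0\}$, and $U_k(t)\to u(t)$ in $L^2$ for almost every $t$. Fatou's lemma and weak lower semicontinuity then give \eqref{enineq} and the bounds in Definition~\ref{def}(2).

\smallskip\noindent{\it The constraints.} The approximate solutions satisfy
\[
(X_k)_\#(\rho_0^k+n_0^kr_k^3)=1,\qquad (X_k)_\#(3n_0^kr_k^2\dot r_k)=\dv u_k .
\]
By \eqref{B1} and \eqref{B3}, the functions $n_0^kr_k^3$ and $n_0^kr_k^2\dot r_k$ are bounded in $L^\infty_tL^{5/3}_a$. Vitali's theorem gives $\rho+nR^3=1$ and $\dv u=3nR^2V$. In particular $\rho>0$ almost everywhere, and \eqref{beta} holds for the limit.

For a test function $\phi$, the map $t\mapsto\phi(t,X(t,a))$ is absolutely continuous, with derivative $\widehat{D_t\phi}$. Integrating this fact against $\rho_0$, $n_0$ and $n_0r$ gives the remaining equations in \eqref{mass} and \eqref{kin}.

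\smallskip\noindent{\it The momentum equation.} By Proposition~\ref{strong}, $\rho_ku_k\otimes U_k\wto\rho u\otimes u$ weakly in $L^1_tL^2_x$. By \eqref{split}, the pressures $p_k$ converge in distributions to
\[
p=\partial_t\xi+Q,\qquad Q=\nu\dv u-\mathcal R_{ij}(\rho u_iu_j)\in L^1_tL^2_x .
\]
Hence \eqref{amom} converges to \eqref{mom}.

\smallskip\noindent{\it The Rayleigh--Plesset equation.} We have $K+\nu\dv u=Q-u\cdot\nabla\xi$. Together with \eqref{beta}, this turns the limit system \eqref{ode} into \eqref{RPpath}.

The limit also satisfies \eqref{rz}. Each term of that identity is integrable against $n_0\,da\,dt$, and $X_\#(n_0rz)=nR(RV+\xi)$ belongs to $L^2_{t,x}$. Multiplying \eqref{rz} by $n_0\widehat\phi$ and integrating, we obtain
\begin{multline*}
\partial_t\bigl(nR(RV+\xi)\bigr)+\dv\bigl(nR(RV+\xi)u\bigr)\\
=n\Bigl(\frac12RV^2+RP(R)-\eta V\Bigr)+nV\xi-nR\,(Q-u\cdot\nabla\xi).
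\end{multline*}
This is \eqref{RPc} with the product \eqref{product}.

\smallskip\noindent{\it The initial data.} The convergence of $\rho$, $n$ and $nR$ as $t\to0$ follows from the continuity of $X$ and $r$ in time and from \eqref{B3}. It remains to exclude a pressure impulse at $t=0$.

Passing to the limit in \eqref{Pi} shows that $\Pi=\rho u+\nabla\xi$ is continuous in time with values in $H^{-1}$, and that $\Pi(0)=\rho_0u_0+\nabla\xi_0$. Take $t_m\to0$ outside the null set of times where one of the preceding bounds or identities fails. Along a subsequence, $\xi(t_m)\to\xi_0+\psi$ weakly in $H^1$ and strongly in $L^2$, for some $\psi\in H^1$. As in Lemma~\ref{flows}(2), $\widehat\xi(t_m)\to\xi_0+\psi$ in $L^2(\rho_0\,da)$. Therefore, along a further subsequence,
\[
\rho u(t_m)\wto\rho_0u_0-\nabla\psi,\qquad r\dot r(t_m)\to R_0V_0-\psi\quad\text{a.e. on }\{n_0>0\}.
\]
By \eqref{enineq}, Fatou's lemma and the weak lower semicontinuity of $(\rho,\rho u)\mapsto\int\rho|u|^2$,
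\begin{align*}
\mathcal E_0&\ge\int\Bigl(\frac{|\rho_0u_0-\nabla\psi|^2}{2\rho_0}+\frac32n_0R_0(R_0V_0-\psi)^2+n_0W(R_0)\Bigr)\\
&=\mathcal E_0+\int\Bigl(\frac{|\nabla\psi|^2}{2\rho_0}+\frac32n_0R_0\psi^2\Bigr)-\int\bigl(u_0\cdot\nabla\psi+3n_0R_0^2V_0\,\psi\bigr).
\end{align*}
The last integral vanishes, because $\dv u_0=3n_0R_0^2V_0\in L^2$. Since $n_0\not\equiv0$, we get $\psi=0$.

Thus $\rho u(t_m)\wto\rho_0u_0$. By Vitali's theorem, $nR^2V(t_m)\to n_0R_0^2V_0$ in distributions. These limits do not depend on the subsequence, so Definition~\ref{def}(5) holds and the proof is complete. \qed

\end{document}
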